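\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\CP{{\mathbb C}{\mathbb P}}
\def\ft{{\mathfrak t}}
\def\fh{{\mathfrak h}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\def\st{\operatorname{st}}
\def\del{\partial}
\def\ssm{\smallsetminus}

\begin{document}

\title[Existence of integrable systems with connected fibers]{Existence of integrable systems with connected fibers on complexity one spaces}
\author{Claude}
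\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, which complexity one torus actions with proper moment map extend to an integrable system with connected fibers whose tall singular points are non-degenerate or ephemeral. Such a system exists exactly if the orbit space has a section over the tall moment values that misses the exceptional orbits. This condition always holds in dimension at most six and for compact K\"ahler actions, but it can fail in every dimension from eight on. With no restriction on singular points, an extension with connected fibers always exists. Finally, we characterize the actions that extend to semitoric systems, again in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a torus of dimension $n-1$ with Lie algebra $\ft$. Throughout, $(M,\omega,\Phi)$ is a {\bf complexity one $\boldsymbol T$-space with proper moment map}: a connected symplectic $2n$-manifold with an effective $T$-action and a proper moment map $\Phi\colon M\to\ft^*$. An {\bf extension} is a smooth $T$-invariant function $g\colon M\to\R$ such that $(\Phi,g)$ is regular on a dense set, and so is an integrable system. By the fibers and singular points of $g$ we mean those of $(\Phi,g)$.

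Sepe and Tolman \cite{ST1,ST2} give criteria for an extension to have connected fibers. They also show that many actions have no extension with connected fibers whose tall singular points are all non-degenerate \cite[Theorem 1.3]{ST2}, and they introduce ephemeral singular points to get around this. That leaves open whether the larger class is large enough: which actions carry such a system? The goal of this paper is to answer this question, together with the corresponding question for semitoric systems.

Earlier answers concern dimension four or toric systems. In dimension four, Karshon \cite{K} determined which circle actions extend to toric actions, and Hohloch, Sabatini, Sepe and Symington announced a criterion for semitoric extensions \cite{HSSS} (see also \cite{HSS,HP}). Hohloch and Palmer \cite{HP} extended every compact Hamiltonian $S^1$-space to a hypersemitoric system, whose fibers need not be connected. In higher dimensions, Liu, Palmer and Tolman \cite{LPT} give a criterion for toric extensions, which we know through the accounts in \cite{L1,L2}.

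We need some terminology from \cite{KT1,ST2}. A point $p\in M$ is {\bf short} if $\Phi^{-1}(\Phi(p))$ is a single orbit, and {\bf tall} otherwise. It is {\bf exceptional} if all other nearby orbits in its $\Phi$-fiber have smaller stabilizers. Let $\Delta:=\Phi(M)$, let $Z\subset\Delta$ be the image of the short points, and set
$$B:=\Delta\ssm Z,\qquad X:=\Phi^{-1}(B)/T .$$
Let $\pi\colon X\to B$ be induced by $\Phi$. Its fibers are closed oriented surfaces of a common {\bf genus}. The {\bf skeleton} $S\subset X$ is the set of tall exceptional orbits. We often identify sections of $\pi$ with their images, and invariant functions with functions on the orbit space.

If $p$ has stabilizer $H$ of dimension $h$, its {\bf local model} is $Y=T\times_H(\fh^\circ\times\C^{h+1})$. Here $H$ acts on the symplectic slice $\C^{h+1}$, with quadratic moment map $\Phi_H$, as the kernel of a character $\lambda\mapsto\prod\lambda_j^{\xi_j}$ of $(S^1)^{h+1}$. A {\bf chart} at $p$ is an equivariant symplectomorphism from an invariant neighborhood of $p$ into $Y$ that takes $p$ to $[1,0,0]$. If $p$ is tall we may take all $\xi_j\geq0$. Then $P:=\prod z_j^{\xi_j}$ is the {\bf defining monomial} at $p$, and $N:=\sum\xi_j$ is its {\bf degree}.

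A singular point is {\bf non-degenerate} if its linearization is a product of elliptic, hyperbolic and focus-focus blocks; it has {\bf purely elliptic type} if all blocks are elliptic \cite[Definition 1.2]{ST2}. A tall point $p$ with $N\geq2$ is {\bf ephemeral} if, in some chart, the Taylor polynomials of $z\mapsto g([1,0,z])-g(p)$ satisfy two conditions on $\Phi_H^{-1}(0)/H$: the one of degree $N-1$ vanishes, and the zero set of the one of degree $N$ is homeomorphic to $\R$ \cite[Definition 1.9]{ST2}. The basic example is $g=\Im P$.

Our first result is that connectedness alone is never obstructed.

\begin{Theorem}\label{thm:all}
Every complexity one $T$-space with proper moment map has an extension whose fibers are connected.
\end{Theorem}

\begin{Definition}
An extension is {\bf mild} if its fibers are connected and each of its tall singular points is non-degenerate or ephemeral.
\end{Definition}

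In genus zero, the mild extensions are exactly the systems that satisfy the equivalent conditions of \cite[Theorem 1.13]{ST2}. Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $(M,\omega,\Phi)$ be a complexity one $T$-space with proper moment map. The following are equivalent:
\begin{enumerate}
\item $(M,\omega,\Phi)$ has a mild extension.
\item $\pi\colon X\to B$ has a continuous section that misses $S$.
\end{enumerate}
\end{Theorem}

Condition (2) is purely topological, and its first failure occurs in dimension eight.

\begin{Theorem}\label{thm:when}
A complexity one $T$-space with proper moment map has a mild extension if $\dim M\leq6$, or if $M$ is compact and has a $T$-invariant complex structure compatible with $\omega$. In contrast, for every $n\geq4$ there is a compact complexity one space of dimension $2n$ and genus zero with no mild extension.
\end{Theorem}

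Theorem~\ref{thm:main} follows from a finer statement, which prescribes the type of every exceptional orbit. A mild extension $g$ determines a {\bf partition} $S=S_+\sqcup S_-\sqcup S_0$. Here $S_+$ (respectively $S_-$) consists of the orbits in $S$ at which $g$ attains its maximum (respectively minimum) on the fiber of $\pi$. We will see that the orbits in $S_0$ are ephemeral.

\begin{Definition}
A {\bf polar pair} is a pair $\sigma=(\sigma_+,\sigma_-)$ of disjoint continuous sections of $\pi$ such that $S_+:=S\cap\sigma_+$ and $S_-:=S\cap\sigma_-$ are open in $S$. Its {\bf partition} is $S=S_+\sqcup S_-\sqcup S_0$, where $S_0$ is the rest of $S$.
\end{Definition}

\begin{Theorem}\label{thm:polar}
Let $(M,\omega,\Phi)$ be a complexity one $T$-space with proper moment map. A partition of $S$ comes from a mild extension exactly if it comes from a polar pair. Moreover, the extension can be chosen so that:
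\begin{enumerate}
\item each point of $S_0$ of degree two is non-degenerate; and
\item if the genus is zero and $S_0$ is closed in $M/T$, then each short point has purely elliptic type.
\end{enumerate}
\end{Theorem}

Following \cite{VN,Wa}, call an extension {\bf semitoric} if all its singular points, short or tall, are non-degenerate and have no hyperbolic block. Part (1) of the next theorem sharpens \cite[Theorem 1.3]{ST2} to a necessary and sufficient condition. Part (2) solves the semitoric extension problem in all dimensions.

\begin{Theorem}\label{thm:semitoric}
Let $(M,\omega,\Phi)$ be a complexity one $T$-space with proper moment map.
\begin{enumerate}
\item There is an extension with connected fibers whose tall singular points are all non-degenerate exactly if there is a polar pair for which every point of $S_0$ has degree two.
\item There is a semitoric extension exactly if the genus is zero and there is a polar pair for which $S_0$ is closed in $M/T$ and every point of $S_0$ has defining monomial $z_0z_1$.
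\end{enumerate}
\end{Theorem}

In low dimensions the semitoric criterion is combinatorial. Call a component of $S$ {\bf nodal} if it is closed in $M/T$ and all its points have defining monomial $z_0z_1$.

\begin{Corollary}\label{cor:six}
If $\dim M\leq6$, there is a semitoric extension exactly if the genus is zero and the components of $S$ that are not nodal can be divided into two families so that $\pi$ is injective on the union of each family.
\end{Corollary}

\begin{Remark}
As in \cite{ST1,ST2}, mildness places no condition on short points. Except in the situation of Theorem~\ref{thm:polar}(2), the extensions that we build vanish to infinite order there. The case $S_0=\emptyset$ is the setting of toric extensions, treated in \cite{K,LPT}; the condition in Corollary~\ref{cor:six} is a relative of the $2$-colorability used in \cite{LPT,L1}.
\end{Remark}

The proofs rest on making $\pi\colon X\to B$ a smooth surface bundle in such a way that the quotient map $\Phi^{-1}(B)\to X$ is smooth and looks like $(\Phi,P)$ near $S$. A Morse function on the fiber then pulls back to an extension, which is ephemeral wherever the skeleton avoids the critical points. The idea of using $P$ to correct the smooth structure of $X$ is due to Karshon and Tolman \cite{KT1,KT2}. The difficulty is that the monomials of overlapping charts need not be smooth functions of one another and $\Phi$. We overcome it with an auxiliary function that is elliptic along the whole skeleton. Such functions form a convex set, so one exists, and its normal form makes any two monomials agree up to a unit.

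\subsection*{Structure of the paper}
Section~\ref{sec:local} collects the local results that we need, and Section~\ref{sec:smooth} builds the smooth structure on $X$. In Section~\ref{sec:poles} we turn a polar pair into an integrable system, and in Section~\ref{sec:short} we make that system elliptic at short points. Section~\ref{sec:proofs} contains the proofs of the main results. Sections~\ref{sec:sections} and~\ref{sec:examples} prove the two halves of Theorem~\ref{thm:when}.

\section{Local models and elliptic points}\label{sec:local}

In this section we recall some known facts, and then give tests for elliptic and ephemeral points.

The set $\Delta$ is closed, convex and locally polyhedral, the fibers of $\Phi$ are connected, and $\Phi\colon M\to\Delta$ is open. Near $\Phi(p)$, the set $\Delta$ agrees with the image of the local model for $p$ \cite{LMTW,Sj2}. A function on a subset of $\ft^*$ or of $\ft^*\times\C$ is called smooth if it has local smooth extensions.

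In a chart at $p$, write points as $[t,\alpha,z]$, and set $x_j:=\frac12|z_j|^2$ and $\del_\xi:=\sum\xi_j\,\del/\del x_j$. Then $\Phi=\Phi(p)+\alpha+\sum x_j\eta_j$, and $\sum\xi_j\eta_j=0$ is the only linear relation among the weights $\eta_j$. We use the following facts.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Given $q\in Y$, let $I:=\{j\mid z_j(q)=0\}$. Then $q$ is short exactly if $(\xi_j)_{j\in I}$ has entries of both signs, and exceptional exactly if $\sum_{j\in I}|\xi_j|\geq2$. If $(\xi_j)_{j\in I}\neq0$, then the slice at $q$ is $\C^I$, with exponents $(\xi_j)_{j\in I}$. See \cite[Lemma 2.4]{L2} and \cite[Section 7]{ST2}.
\item\label{M2} If $Y$ is tall, then $(\Phi,P)\colon Y/T\to\Phi(Y)\times\C$ is a homeomorphism. Away from the exceptional orbits, it identifies smooth invariant functions with smooth functions of $(\Phi,P)$ \cite[Lemmas 6.2 and 7.1]{KT1}.
\item\label{M3} A smooth $T$-invariant function on $Y$ that is invariant under $(S^1)^{h+1}$ is a smooth function of $(\alpha,x)$ \cite{Sch}. If $Y$ is tall, a smooth $T$-invariant complex function that transforms under $(S^1)^{h+1}$ in the same way as $P$ is the product of $P$ and a smooth function of $(\alpha,x)$ \cite{Po}.
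\end{enumerate}

By \ref{M1} and \ref{M2}, the skeleton is closed in $X$, lies in $\{P=0\}$ in every tall chart, and meets each fiber of $\pi$ in a finite set. By \ref{M2}, $X\ssm S$ is naturally a manifold with corners. In a short model, the short values form the facets on which $|\xi_j|x_i+|\xi_i|x_j$ vanishes for some $\xi_i>0>\xi_j$. Hence $Z$ is a closed union of facets of $\Delta$, and $B$ is convex.

Let $g$ be smooth and invariant. A point $p$ is {\bf critical modulo $\boldsymbol\Phi$} if $D_pg$ vanishes on $\ker D_p\Phi$. The slice at an exceptional point has no non-zero $H$-fixed vector, so such a point is critical modulo $\Phi$ for every $g$. A {\bf saddle} is a tall non-degenerate singular point with a hyperbolic block and connected $T$-stabilizer.

\begin{Proposition}[\cite{ST2}, Lemma 2.6, Section 3 and Proposition 5.1]\label{prop:ST}
Let $g$ be an extension.
\begin{enumerate}
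\item Points that are not critical modulo $\Phi$, and short non-degenerate points, have purely elliptic type.
\item A tall non-degenerate singular point is of exactly one of three kinds: purely elliptic; a saddle, and then $N=1$; or ephemeral, and then $N=2$.
\item Assume that each tall singular point is non-degenerate or ephemeral. Then each fiber of $\pi$ has a smooth structure in which $g$ is Morse. The critical points of index $1$ are the saddles. Those of index $0$ or $2$ are the purely elliptic points that are critical modulo $\Phi$.
\end{enumerate}
\end{Proposition}

If $p$ is critical modulo $\Phi$, choose $\mu\in\ft$ so that $g-\langle\Phi,\mu\rangle$ is critical at $p$. Its quadratic part induces an $H$-invariant quadratic form $Q_p(g)$ on the slice, well defined modulo the components of $\Phi_H$. The linearized action at $p$ has moment map $(\Phi_H,Q_p(g))$. The form $Q_p(g)$ is additive in $g$, and
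\begin{equation}\label{eq:module}
Q_p(\chi(\Phi)g)=\chi(\Phi(p))\,Q_p(g)
\end{equation}
for each smooth function $\chi$ on $\ft^*$. If $p$ is also tall, we say that $g$ is {\bf positive} (respectively {\bf negative}) at $p$ if $Q_p(g)$ is positive (respectively negative) on $\Phi_H^{-1}(0)\ssm\{0\}$. In either case $g$ is {\bf definite} at $p$.

Suppose that $g=G(\alpha,x)$ in a chart, and that $q$ is a point with $(\xi_j)_{j\in I}\neq0$. The $\eta_j$ with $j\notin I$ are independent, so we can choose $\mu$ with $\langle\eta_j,\mu\rangle=\del G/\del x_j(q)$ for $j\notin I$, and similarly for $\alpha$. Hence $q$ is critical modulo $\Phi$, and
\begin{equation}\label{eq:Q}
Q_q(g)=\sum_{j\in I}a_jx_j,\qquad\text{where }\sum_{j\in I}a_j\xi_j=\del_\xi G(q).
\end{equation}

\begin{Lemma}\label{lem:elliptic}
If $g$ is definite at $p$, or if $p$ is short and $Q_p(g)\neq0$, then $p$ has purely elliptic type.
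\end{Lemma}

\begin{proof}
In both cases $Q:=Q_p(g)$ is independent of the components of $\Phi_H$. So it suffices to find $H$-equivariant linear symplectic coordinates in which $Q$ is a combination of the $x_j$.

If $\sum|\xi_j|\geq3$, every invariant quadratic form is such a combination. If $p$ is short and $\sum|\xi_j|=2$, then $\xi=(1,-1,0,\dots,0)$ up to order, and a unitary change of $(z_0,z_1)$ diagonalizes $Q$.

Now let $p$ be tall with $N\leq2$, and assume that $g$ is positive at $p$. Then $Q$ is the sum of multiples of the $x_j$ with $\xi_j=0$ and of a form $Q'$ in the remaining one or two variables. Adding components of $\Phi_H$, we can make these multiples positive. In one variable, $Q'$ is positive definite by hypothesis. In two variables we can arrange that $Q'=a(x_0+x_1)+\Re(bz_0z_1)$, and the hypothesis gives $a>|b|$. So we may assume that $Q$ is positive definite. It is then Hermitian for an $H$-invariant compatible complex structure, and we diagonalize it together with the action of $H$.
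\end{proof}

We use the normal form theorem of Eliasson and Dufour--Molino \cite{El,DM,MZ}: near a compact orbit of purely elliptic type of an integrable system, there is an effective Hamiltonian action of an $n$-torus whose moment map differs from that of the system by a local diffeomorphism of the target. A chart is {\bf adapted} to $g$ if $g=G(\alpha,x)$ in that chart and $\del_\xi G$ vanishes nowhere.

\begin{Lemma}\label{lem:adapted}
If $p$ is critical modulo $\Phi$ and has purely elliptic type, then there is a chart at $p$ that is adapted to $g$.
\end{Lemma}

\begin{proof}
The orbit of the system through $p$ is $T\cdot p$, which is compact. Let $\hat T$ be the torus given by the normal form. The components of $\Phi$ along lattice vectors are functions of the $\hat T$-moment map with periodic flows, so they are integral affine functions of it. Thus $T$ acts as a subtorus of $\hat T$. The $\hat T$-stabilizer of $p$ is $(S^1)^{h+1}$, and $\hat T\cdot p=T\cdot p$, so $\hat T=T\times_H(S^1)^{h+1}$. The Marle--Guillemin--Sternberg theorem for $\hat T$ now gives a $\hat T$-equivariant chart. In it $g=G(\alpha,x)$. Since $(\Phi,G)$ is a local diffeomorphism and $\del_\xi\Phi=0$, we have $\del_\xi G\neq0$.
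\end{proof}

By \eqref{eq:Q}, every point of an adapted chart has purely elliptic type. In a tall adapted chart the points that are critical modulo $\Phi$ are those with $P=0$, and $g$ is definite at them with the sign of $\del_\xi G$.

\begin{Lemma}\label{lem:monomial}
In a chart at a tall point $p$, let $w=uP$, where $u$ is smooth, invariant and nowhere zero. Let $g=k(\Phi,w)$ with $k$ smooth, and set $k_0:=k(\Phi(p),\cdot)$.
\begin{enumerate}
\item If $N\geq2$ and $d_0k_0\neq0$, then $p$ is ephemeral. If moreover $N=2$, then $p$ is non-degenerate. Its only non-elliptic block is hyperbolic if $P=z_0^2$, and focus-focus if $P=z_0z_1$.
\item If $N\geq2$ and $d_0k_0=0$, then $Q_p(g)=0$.
\item If $N=1$ and $0$ is a non-degenerate critical point of $k_0$, then $p$ is a saddle if the index is $1$. If the index is $0$ or $2$, then $g$ is positive or negative at $p$, respectively.
\end{enumerate}
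\end{Lemma}

\begin{proof}
For some $c\in\C$, which vanishes exactly if $d_0k_0=0$,
$$g([1,0,z])=k(\Phi(p)+\Phi_H(z),0)+\Re(cP(z))+O(|z|^{N+1}).$$
The Taylor polynomials of the first term are polynomials in $\Phi_H$, so they are constant on $\Phi_H^{-1}(0)$. By \ref{M2}, this proves (2) and the first claim of (1). If $N=2$, then $Q_p(g)=\Re(cP)$, which is $|c|\Im P$ after rotating $z_0$. The components of $\Phi_H$ are spanned by the $x_j$ with $\xi_j=0$, together with $x_0-x_1$ when $P=z_0z_1$. This gives the stated blocks. In (3) we may take $P=z_0$. Then $H$ is connected, the components of $\Phi_H$ are spanned by $x_1,\dots,x_h$, and $Q_p(g)$ is the quadratic part of $k_0$ evaluated at $u(p)z_0$.
\end{proof}

\section{A smooth structure on the orbit space}\label{sec:smooth}

In this section we make $X$ a smooth surface bundle over $B$.

In a chart at $q\in S$, consider functions $\chi'(\Phi)\chi''(P)\geq0$ with compact support in the chart and with $\chi''=1$ near $0$. We call them {\bf cutoffs}. Near each point of $S$, a cutoff agrees with a function of $\Phi$. By \ref{M2}, every open cover of $S$ has a subordinate locally finite family of cutoffs whose sum is positive on $S$.

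\begin{Lemma}\label{lem:g0}
Given a locally constant choice of sign on $S$, there is a smooth invariant function $g_0$ on $\Phi^{-1}(B)$ that is definite, with the chosen sign, at each point of $S$.
\end{Lemma}

\begin{proof}
Cover $S$ by tall charts $U_k$ such that the sign is a constant $\epsilon_k$ on $S\cap U_k$, and take subordinate cutoffs $\chi_k$. By \eqref{eq:Q}, the function $|z|^2$ of the chart $U_k$ is positive at each point of $S\cap U_k$. By \eqref{eq:module}, $g_0:=\sum\epsilon_k\chi_k|z|^2$ is as required.
\end{proof}

\begin{Proposition}\label{prop:smooth}
Let $g_0$ be definite at each point of $S$. Then the smooth structure of $X\ssm S$ extends to $X$ so that the following holds. Each $q\in S$ has a chart adapted to $g_0$, and a nowhere zero smooth function $u(\alpha,x)$ defined near $q$, such that for $w:=uP$:
\begin{enumerate}
\item $(\pi,w)$ is a diffeomorphism from a neighborhood of $q$ onto the product of an open subset of $B$ and a disc centered at $0$; and
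\item on this neighborhood $g_0$ depends only on $\pi$ and $|w|$, and $\del g_0/\del|w|\neq0$ where $w\neq0$.
\end{enumerate}
In particular, smooth functions on $X$ pull back to smooth functions on $\Phi^{-1}(B)$.
\end{Proposition}

We call the neighborhoods in (1) {\bf boxes}. In each box, $\{w=0\}$ is the set of orbits at which $g_0$ is critical modulo $\Phi$.

\begin{proof}
By Lemmas~\ref{lem:elliptic} and~\ref{lem:adapted}, we can choose a chart adapted to $g_0$ at every point of $S$. Denote these charts by $U_k$, their monomials by $P_k$, and write $g_0=G_k(\alpha,x)$.

We first compare two charts near a point $q\in S\cap U_k\cap U_l$. The Hamiltonian flow of $g_0$ descends to $X$. It preserves $\pi$ and multiplies $P_k$ by $e^{i\kappa_kt}$, where $\kappa_k$ is a universal non-zero multiple of $\del_\xi G_k$. Near $q$, the non-constant trajectories in $X$ thus have period $2\pi/|\kappa_k|=2\pi/|\kappa_l|$. The signs of $\kappa_k$ and $\kappa_l$ agree, because both are determined by the sign of $g_0$ at $q$. So $\kappa_k=\kappa_l$. Hence the two circle actions on $X$ that fix $\pi$ and rotate $P_k$ and $P_l$, respectively, coincide near $q$. By \ref{M3}, applied after multiplying by an invariant bump function,
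$$P_l=u_{lk}P_k\quad\text{near }q,$$
where $u_{lk}$ is smooth on $M$ and invariant under $T$ and under this circle action. By symmetry $u_{lk}u_{kl}=1$, so $u_{lk}$ vanishes nowhere.

Choose a locally finite family of cutoffs subordinate to $\{U_l\}$ and normalize it to obtain functions $\chi_l$ with $\sum\chi_l=1$ near $S$. Near $q\in S\cap U_k$, define
\begin{equation}\label{eq:w}
w:=P_k\exp\Big(\sum_l\chi_l\log u_{lk}\Big),
\end{equation}
where we sum over those $l$ with $q\in\supp\chi_l$ and choose any branches of the logarithms. Since $\sum\chi_l=1$ and $u_{lk}=u_{lk'}u_{k'k}$, changing $k$ has the same effect as changing the branches. Changing the branches multiplies $w$ by $\exp(2\pi i\sum m_l\chi_l)$ with integers $m_l$, and near $q$ this is a function of $\Phi$. Thus the germ of $w$ at $q$ is well defined up to a nowhere zero smooth function of $\Phi$. Moreover, formula \eqref{eq:w} for $q$ is also a valid choice at all nearby points of $S$.

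Take $U_k$ to be the chart at $q$. By \ref{M3}, $w=uP$ with $u=u(\alpha,x)$ nowhere zero. Where $P\neq0$,
$$\del_\xi\log|w|=\del_\xi\log|u|+\sum_{\xi_j>0}\frac{\xi_j^2}{2x_j}.$$
This tends to $+\infty$ at $q$. So near $q$, on each fiber of $\pi$, the function $|w|$ is a strictly increasing function of $|P|$, with positive derivative where $P\neq0$. Also, $w$ is equivariant under rotation of $P$. By \ref{M2}, $(\pi,w)$ is therefore a homeomorphism from a neighborhood of $q$ onto a product as in (1). It is a diffeomorphism off $S$: use polar coordinates where $P\neq0$, and $dw=u\,dP$ where $P=0$. Claim (2) holds because $\del_\xi G_k\neq0$.

Two of these coordinate systems are compatible off $S$, since both are compatible with $X\ssm S$. Near a point of $S$ they differ by $w'=c(\pi)w$, with $c$ smooth and nowhere zero. So they define the required smooth structure.
\end{proof}

Fix such a structure, and let $\Sigma$ be the fiber of $\pi$ over a point $\beta_0\in B$. A {\bf trivialization} is a smooth map $F\colon X\to\Sigma$ such that $(\pi,F)\colon X\to B\times\Sigma$ is a diffeomorphism.

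\begin{Lemma}\label{lem:triv}
Given finitely many disjoint smooth sections of $\pi$, possibly none, there is a trivialization that is constant on each of them. Every neighborhood of a smooth section $\tau$ contains any given number of smooth sections that are disjoint from $\tau$ and from each other.
\end{Lemma}

\begin{proof}
The map $\pi$ is proper and is locally a projection. Use a partition of unity to choose a connection for which the given sections are horizontal. Since $B$ is convex, we can define $F$ by parallel transport along line segments to $\beta_0$. For the second claim, make $\tau$ constant and take a smooth embedded arc $c$ in $\Sigma$ with $c(0)=F(\tau)$. Use the sections $\beta\mapsto c(m\epsilon(\beta))$ for $m=1,2,\dots$, where $\epsilon$ is a sufficiently small positive smooth function.
\end{proof}

\section{Systems with prescribed poles}\label{sec:poles}

In this section we build a mild extension from a polar pair. Fix a polar pair $\sigma$ with partition $S_+\sqcup S_-\sqcup S_0$; all three parts are closed in $X$. Set $A_\pm:=\pi(S_\pm)$. Fix a function $g_0$ that is negative on $S_+$ and positive on $S_-\cup S_0$, and give $X$ the smooth structure of Proposition~\ref{prop:smooth}. We call $\sigma$ {\bf regular} if it is smooth and $\sigma_\pm$ coincides with $\{w=0\}$ near each point of $S_\pm$.

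\begin{Lemma}\label{lem:regular}
There is a regular polar pair with the same partition as $\sigma$. If $\sigma$ is regular near a closed subset of $B$, it need not be changed near that subset.
\end{Lemma}

\begin{proof}
At each $\beta\in A_+$, a box at $\sigma_+(\beta)$ defines the germ $\{w=0\}$ of a smooth section. These germs are locally compatible along the closed set $A_+$. So they come from one smooth section defined near $A_+$, which agrees with $\sigma_+$ on $A_+$. In a trivialization, sections are maps $B\to\Sigma$. By Whitney approximation, $\sigma_+$ can be approximated in the fine $C^0$ topology by smooth sections that agree with this one near $A_+$, and with $\sigma_+$ near the given closed set. Do the same for $\sigma_-$. Close approximations are still disjoint and still miss the closed sets $S\ssm S_+$ and $S\ssm S_-$, respectively.
\end{proof}

Let $\gamma$ be the genus. Call a Morse function on $\Sigma$ {\bf simple} if it has one local maximum and one local minimum, and its $2\gamma$ critical points of index one lie on a single level. Simple functions exist, for example self-indexing ones with one maximum and one minimum. Their level sets are connected. Indeed, the levels containing no point of index one are circles or points. The remaining level is a decreasing intersection of compact connected sets, each the complement of two disjoint open discs.

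Now assume that $\sigma$ is regular. A {\bf frame} for $\sigma$ consists of a trivialization $F$, a simple function $k$ on $\Sigma$, and a vector field $R$ on $\Sigma$, such that:
\begin{itemize}
\item $F$ takes $\sigma_+$ to the maximum of $k$ and $\sigma_-$ to the minimum;
\item the {\bf saddle sections}, that is, the preimages under $F$ of the critical points of index one, miss $S$; and
\item $Rk>0$ away from the critical points, and $R$ vanishes at the minimum and maximum with linearizations $\mathrm{id}$ and $-\mathrm{id}$, respectively.
\end{itemize}
We regard $R$ as a vector field on $X$ tangent to the fibers of $\pi$.

Frames exist. By Lemma~\ref{lem:triv}, there are $2\gamma$ disjoint smooth sections that miss $\sigma_+$ and lie in its neighborhood $X\ssm(\sigma_-\cup S_0)$. There is also a trivialization that is constant on these sections and on $\sigma_\pm$. Move the critical points of a simple function to the resulting $2\gamma+2$ points by a diffeomorphism of $\Sigma$, and take a gradient-like vector field.

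\begin{Definition}
A smooth invariant function $g$ on $\Phi^{-1}(B)$ {\bf fits} the frame if:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $g$ is negative along $\sigma_+$ and positive along $\sigma_-$;
\item\label{F2} $g=\lambda(\Phi)\,k\circ F$ near $S_0$ and near the saddle sections, for some positive smooth function $\lambda$ on $B$; and
\item\label{F3} $Rg>0$ outside $S$, $\sigma_\pm$ and the saddle sections.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{prop:fit}
Every frame is fitted by some function.
\end{Proposition}

\begin{proof}
The function $k\circ F$ fails only \ref{F1}, and only on $S_\pm$. We correct it with $g_0$.

Cover $S_+\cup S_-$ by a locally finite family of boxes that miss $S_0$ and the saddle sections, and that meet $\sigma_+\cup\sigma_-$ exactly in $\{w=0\}$. In a box along $\sigma_\pm$ we have $R|w|^2=\mp2|w|^2+O(|w|^3)$. By Proposition~\ref{prop:smooth}(2) and the signs of $g_0$, we may take the boxes so small that $Rg_0>0$ in them wherever $w\neq0$. Let $\chi$ be a locally finite sum of functions $\chi'(\Phi)\chi''(w)\geq0$, each compactly supported in one of these boxes and with $\chi''=1$ near $0$, such that $\chi>0$ on $S_+\cup S_-$. There is an open neighborhood $O$ of $\sigma_+\cup\sigma_-$ on which $\chi$ is locally a function of $\Phi$. Set
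$$g:=k\circ F+\epsilon(\Phi)\,\chi\,g_0,$$
where $\epsilon$ is a positive smooth function on $B$.

Condition \ref{F2} is clear. On $O$ we have $Rg=R(k\circ F)+\epsilon\chi Rg_0$, so \ref{F3} holds there. The set $\supp\chi\ssm O$ is closed and misses $S$, and $R(k\circ F)>0$ on it. Since $\pi$ is proper, \ref{F3} holds on this set too if $\epsilon$ is small enough.

Finally, at a point $p$ of $\sigma_\pm$ we have $Q_p(g)=Q_p(k\circ F)+\epsilon\chi Q_p(g_0)$, where the last term is omitted if $p\notin\supp\chi$. We apply Lemma~\ref{lem:monomial}. If $p\notin S$, the first term is definite of the required sign, and the second has the same sign or vanishes. If $p\in S$, the first term vanishes and the second is definite of the required sign. This proves \ref{F1}.
\end{proof}

\begin{Lemma}\label{lem:mild}
Let $g$ be a smooth invariant function on $M$ whose restriction to $\Phi^{-1}(B)$ fits a frame for $\sigma$. Then $g$ is a mild extension with the same partition as $\sigma$. Each point of $S_0$ of degree two is non-degenerate, with the blocks listed in Lemma~\ref{lem:monomial}(1).
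\end{Lemma}

\begin{proof}
The map $(\Phi,g)$ is regular on the dense set of free orbits where $Rg>0$. By Lemma~\ref{lem:elliptic}, the points of $\sigma_\pm$ have purely elliptic type. By Lemma~\ref{lem:monomial}, the saddle sections consist of saddles, and the points of $S_0$ are ephemeral and satisfy the last claim. By \ref{F3}, no other tall point is critical modulo $\Phi$.

Proposition~\ref{prop:ST} now shows that $g$ is a Morse function on each fiber of $\pi$, with a unique local maximum on $\sigma_+$ and a unique local minimum on $\sigma_-$. By \ref{F2} it is simple, so its level sets are connected. Since $T$ is connected and each short fiber of $\Phi$ is one orbit, the fibers of $(\Phi,g)$ are connected.
\end{proof}

\begin{Lemma}\label{lem:flat}
Given a smooth invariant function $g$ on $\Phi^{-1}(B)$, there is a positive smooth function $\lambda$ on $B$ such that $\lambda(\Phi)g$, extended by zero, is smooth on $M$.
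\end{Lemma}

\begin{proof}
Let $\{\lambda_m\}$ be a locally finite partition of unity on $\ft^*\ssm Z$ with compact supports. Each $\lambda_m(\Phi)g$ is a compactly supported smooth function on $M$. If the constants $c_m>0$ decrease fast enough, then $\sum c_m\lambda_m(\Phi)g$ converges in $C^\infty(M)$. Take $\lambda:=\sum c_m\lambda_m$.
\end{proof}

\section{Short points}\label{sec:short}

In this section we assume that the genus is zero, and that $\sigma$ is a polar pair for which $S_0$ is closed in $M/T$. We construct an extension with the same partition that is elliptic at short points. Since $\Phi$ is proper, $\pi(S_0)$ is closed in $\Delta$ and disjoint from $Z$. Moreover, a chart at a short point can be shrunk to a union of fibers of $\Phi$, and we always do so. Set $A:=A_+\cup A_-$.

We first describe a short model. Let $J_\pm:=\{j\mid\pm\xi_j>0\}$. In the variables $(\alpha,x)$, each fiber of $\Phi$ is a segment parallel to $\xi$. At its {\bf bottom} some $x_j$ with $j\in J_+$ vanishes, and at its {\bf top} some $x_j$ with $j\in J_-$ vanishes. A tall reduced space is a sphere with these two orbits as poles, and it has no other exceptional orbits.

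A segment is determined by the $J_+$-coordinates $a$ of its bottom, the $J_-$-coordinates $b$ of its top, its length $s$, and the remaining coordinates, which range over a convex cone $C$. This gives a homeomorphism, compatible with dilations,
\begin{equation}\label{eq:cone}
\Phi(Y)\simeq C\times\del\R_{\geq0}^{J_+}\times\del\R_{\geq0}^{J_-}\times[0,\infty),
\end{equation}
under which the tall values are those with $s>0$. By \ref{M1}, for $s>0$ the bottom is exceptional exactly if $a\in K_+$, and the top exactly if $b\in K_-$, where
$$K_\pm:=\Big\{y\in\del\R_{\geq0}^{J_\pm}\ \Big|\ \sum_{y_j=0}|\xi_j|\geq2\Big\}.$$
Each of $K_+$ and $K_-$ is either empty or a cone containing $0$. Both are empty exactly if $\sum|\xi_j|=2$.

Let $Z_1\subset Z$ be the set of values with $\sum|\xi_j|=2$, and let $Z_2:=Z\ssm Z_1$. Then $Z_2$ is a closed union of faces of $\Delta$, and the closure of $\pi(S)$ misses $Z_1$.

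Let $W\subset\Delta\ssm\pi(S_0)$ be open. We call $g$ {\bf toric over $\boldsymbol W$} if $\Phi^{-1}(W)$ is covered by short charts adapted to $g$ and, over $W$, the orbits in $S_+$ and $S_-$ are fiberwise maxima and minima of $g$, respectively. The maxima and minima then form a pair of sections $\sigma(g)$ over $W\cap B$.

\begin{Proposition}\label{prop:short}
After replacing $\sigma$ by a polar pair with the same partition, there is a smooth invariant function $g''$ on $M$ that is toric over a neighborhood $W$ of $Z$ and satisfies $\sigma=\sigma(g'')$ over $W\cap B$.
\end{Proposition}

\begin{proof}
We use the following observation twice. Let $W\subset\Delta\ssm\pi(S_0)$ be an open neighborhood of a closed set $E$. Suppose that over $W\cap B$ there is a homotopy $\sigma^t$ of pairs of disjoint sections, starting at $\sigma$, with $S_\pm\subset\sigma^t_\pm$. Choose a continuous $\theta\colon\Delta\to[0,1]$ that is supported in $W$ and equals $1$ near $E$. Then $\beta\mapsto\sigma^{\theta(\beta)}(\beta)$ is a polar pair with the same partition as $\sigma$, and it equals $\sigma^1$ near $E$. We call this {\bf cutting off} the homotopy.

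\medskip
{\bf Step 1: A toric function near $Z_2$.}
Fix $\beta\in Z_2$ and a small chart over $\beta$. By \eqref{eq:cone}, the exceptional bottoms form a connected set, and so do the exceptional tops. At least one of these sets is non-empty, and if both are, then they meet a common fiber of $\pi$. Since $\pi$ is injective on $S_+$ and on $S_-$, there is a unique choice of the sign of $\xi$ for which the exceptional tops lie in $S_+$ and the exceptional bottoms lie in $S_-$. We make this choice.

Because $\sum|\xi_j|\geq3$, the characters of $H$ on the coordinates $z_j$ are distinct, non-real and pairwise non-conjugate. So the forms $x_j$ on the slice are canonical. The stabilizer of a tall exceptional point determines which $z_j$ vanish there, so our choice of $\xi$ does not depend on the chart either. Hence for every invariant $g$ we can write $Q_p(g)=\sum a_jx_j$ at $p\in\Phi^{-1}(\beta)$ and define
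$$q_\beta(g):=\sum a_j\xi_j .$$
By \eqref{eq:Q}, the function $\sum\xi_jx_j$ of a chart has $q_{\beta'}>0$ at every $\beta'\in Z_2$ in the image of that chart. By \eqref{eq:module}, a partition of unity on $\ft^*$ now gives a function $g'$ with $q_\beta(g')>0$ for all $\beta\in Z_2$. By Lemmas~\ref{lem:elliptic} and~\ref{lem:adapted}, there are charts over the points of $Z_2$ that are adapted to $g'$, and $\del_\xi G>0$ in them. So $g'$ is toric over a neighborhood $W_2$ of $Z_2$.

\medskip
{\bf Step 2: Moving $\sigma$ to $\sigma(g')$ near $Z_2$.}
By \ref{M1}, the set $A\cup Z_2$ is closed and locally polyhedral. Choose a locally finite linear triangulation of $\Delta$ in which $Z$, $Z_2$ and $A\cup Z_2$ are subcomplexes and $Z_2$ is full. Take it so fine that the union $W$ of the open stars of the vertices of $Z_2$ lies in $W_2$.

We claim that $A\cap W$ is a deformation retract of $B\cap W$. A non-empty intersection of these stars is the open star $\st(\tau)$ of a simplex $\tau$ in $Z_2$. Contract radially towards a point $\beta$ in the interior of $\tau$. This shows that $\st(\tau)\cap B$ and $\st(\tau)\cap A$ are homotopy equivalent to the corresponding subsets of the cone \eqref{eq:cone} at $\beta$. These subsets are
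$$\{s>0\}\qquad\text{and}\qquad\{s>0\}\cap\{a\in K_+\text{ or }b\in K_-\}.$$
Both are contractible. So the stars give covers of $A\cap W$ and $B\cap W$ with the same nerve and with contractible intersections, and the inclusion is a homotopy equivalence \cite[Section 4.G]{Ha}. The claim follows, since the pair is polyhedral.

Write $\sigma':=\sigma(g')$. Over $A_+\cap W$ we have $\sigma_+=\sigma'_+$. So there $\sigma_-$ and $\sigma'_-$ are sections of the complement of $\sigma_+$, which is a bundle of planes, and they agree over $A_+\cap A_-\cap W$. They are therefore homotopic relative to that set. The same argument applies over $A_-\cap W$ with the signs exchanged. Together these give a homotopy from $\sigma$ to $\sigma'$ over $A\cap W$, through disjoint pairs that contain $S_+$ and $S_-$.

In a trivialization, pairs of disjoint sections are maps to the configuration space of two points on $S^2$. So by the claim, this homotopy extends to a homotopy from $\sigma$ to $\sigma'$ over $B\cap W$. After cutting off, we may assume that $\sigma=\sigma(g')$ over $W'\cap B$ for some neighborhood $W'\subset W_2$ of $Z_2$.

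\medskip
{\bf Step 3: Extending $\sigma$ over $Z_1$.}
In a chart over a point of $Z_1$ we have $\xi=(1,-1,0,\dots,0)$. Here $\ell:=x_0+x_1$ is the primitive affine function of $\Phi$ that defines the facet, and $(\Phi,[z_0:z_1])$ identifies $X$ locally with $B\times\CP^1$. A change of chart preserves the submanifold $\{z_0=z_1=0\}$. It acts complex linearly on its normal bundle, since it commutes with the flow of $\ell$. So the transition maps extend continuously to $\ell=0$, and $X$ extends to a topological sphere bundle $\hat X\to\Delta\ssm Z_2$.

In a chart adapted to $g'$, the sections $\sigma(g')$ are $[1:0]$ and $[0:1]$. Hence $\sigma$ extends continuously over $W'\cap Z_1$. Choose a collar $Z_1\times[0,1)$ of $Z_1$ in $\Delta\ssm(Z_2\cup\pi(S))$ \cite{Br}, and trivialize $\hat X$ along its lines. Choose a continuous $\delta\colon Z_1\to[0,\frac12]$ that vanishes near $Z_2$ and is positive outside $W'$. Take it so small that $\{(\beta,t)\mid\beta\in\supp\delta,\ t\leq\delta(\beta)\}$ is closed in $\Delta$. On the collar, replace $\sigma(\beta,t)$ by $\sigma(\beta,\max\{t,\delta(\beta)\})$. The new polar pair has the same partition, and it equals $\sigma(g')$ over a smaller neighborhood $W''$ of $Z_2$. It extends to a pair of disjoint continuous sections of $\hat X$.

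\medskip
{\bf Step 4: A toric function near $Z$.}
In a chart over a point of $Z_1$, set $v:=(x_0-x_1,\,z_0\bar z_1)\in\R^3$. Then $|v|=\ell$, and $v/\ell$ identifies $\CP^1$ with $S^2$. By Schwarz's theorem \cite{Sch}, every invariant $g$ is a smooth function of $\Phi$ and $v$, so that
$$g=c(\Phi)+\langle e(\Phi),v\rangle+O(\ell^2)$$
for some smooth $c$ and $e$. It follows that $\big(g(\sigma_+)-g(\sigma_-)\big)/\ell$ extends continuously from $B$ to $Z_1$. Denote its value at $\beta\in Z_1$ by $q_\beta(g)$. If $q_\beta(g)\neq0$, then $e(\beta)\neq0$, so the points over $\beta$ have purely elliptic type by Lemma~\ref{lem:elliptic}.

We have $q_\beta(g')>0$ on $W''\cap Z_1$. Since $\sigma_+\neq\sigma_-$ on $Z_1$, near each point of $Z_1$ some linear function of $v$ has $q_\beta>0$. A partition of unity on $\ft^*$ thus gives a function $g''$ that equals $g'$ over a neighborhood of $Z_2$ and has $q_\beta(g'')>0$ on $Z_1$. By Lemma~\ref{lem:adapted}, $g''$ is toric over a neighborhood $W$ of $Z$. After shrinking $W$, we have $g''(\sigma_+)>g''(\sigma_-)$ over $W\cap B$, and $\sigma=\sigma(g'')$ over $W\cap A$.

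Consider the pairs $(y_+,y_-)$ in a fiber of $\pi$ with $g''(y_+)>g''(y_-)$. Adapted charts show that they form a locally trivial bundle over $W\cap B$. Its fiber is a contractible manifold: move $y_+$ up and $y_-$ down along meridians. So its sections $\sigma$ and $\sigma(g'')$ are homotopic relative to $W\cap A$. Cutting off this homotopy and shrinking $W$ completes the proof.
\end{proof}

It remains to join $g''$ to the function of Section~\ref{sec:poles}. Karshon and Tolman anticipated that passing from tall to short values would require a form of Smale's theorem on diffeomorphisms of the sphere \cite[Section 1]{KT2}. Here that role is played by uniformization with parameters: for a smooth family of complex structures on $S^2$ with three disjoint smooth sections, the biholomorphisms to $\CP^1$ that take the sections to $0$, $1$ and $\infty$ form a smooth family. (Such a family is locally trivial because $H^1(\CP^1,T\CP^1)=0$ \cite{KS}; see also \cite{EE}.)

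\begin{Proposition}\label{prop:join}
There is a smooth invariant function $g$ on $M$ that fits a frame for a regular polar pair with the given partition, and for which each short point has purely elliptic type.
\end{Proposition}

\begin{proof}
Take $\sigma$, $g''$ and $W$ as in Proposition~\ref{prop:short}. We shrink the neighborhood $W$ of $Z$ several times below. The function $g''$ is negative on $S_+$ and positive on $S_-$ over $W$. So by Lemma~\ref{lem:g0} and \eqref{eq:module}, we can choose the function $g_0$ of Section~\ref{sec:poles} to equal $g''$ over $W$.

In the resulting smooth structure, $\sigma=\sigma(g'')$ is regular over $W\cap B$. Indeed, near $S_\pm$ it is the critical set $\{w=0\}$ of $g_0$, and elsewhere it consists of non-degenerate fiberwise critical points of a smooth function. By Lemma~\ref{lem:regular}, we may assume that $\sigma$ is regular everywhere.

Over $W\cap B$, the flow of $g''$ on $X$, rescaled to have period $2\pi$, is a circle action that fixes $\sigma_\pm$. It is smooth. Off $S$ it is induced by the torus actions of the adapted charts, and near $S$ it rotates $w$. Choose a smooth metric on the fibers of $\pi$ that is invariant under this action over $W\cap B$. By Lemma~\ref{lem:triv}, there is a smooth section $\tau$ disjoint from $\sigma_\pm$. Uniformization gives a fiberwise conformal trivialization $F\colon X\to\CP^1$ that takes $\sigma_-$, $\tau$ and $\sigma_+$ to $0$, $1$ and $\infty$. Let $k$ be the height function on $\CP^1$, and let $R$ generate the dilations $\zeta\mapsto e^t\zeta$. Then $(F,k,R)$ is a frame.

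Over $W\cap B$ the circle acts on $\CP^1$ conformally and fixes $0$ and $\infty$, so it acts by rotations. Hence on each fiber $g''$ is a function of $|F|$. It has no critical points off $\sigma_\pm$, and so $Rg''>0$ there. Thus $g''$ satisfies \ref{F1} and \ref{F3} over $W\cap B$, and these conditions are convex.

Let $g^B$ fit the frame, as in Proposition~\ref{prop:fit}. Let $\theta\colon\Delta\to[0,1]$ be smooth, supported in $W$, and equal to $1$ near $Z$. Then $g:=\theta(\Phi)g''+(1-\theta(\Phi))g^B$ is as required.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In this section we prove Theorems~\ref{thm:all}, \ref{thm:main}, \ref{thm:polar} and~\ref{thm:semitoric}, and Corollary~\ref{cor:six}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Give $X$ a smooth structure using Lemma~\ref{lem:g0} and Proposition~\ref{prop:smooth}. Let $F$ be a trivialization and $k$ a simple function on $\Sigma$. By Lemma~\ref{lem:flat}, $g:=\lambda(\Phi)\,k\circ F$ extends smoothly to $M$ for some positive $\lambda$. The map $(\Phi,g)$ is regular at each free orbit that $F$ takes to a regular point of $k$. Each of its fibers is either a short orbit or the preimage of a level set of $k$, and so is connected.
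\end{proof}

\begin{Remark}
By Lemma~\ref{lem:monomial}, a tall singular point of this extension is non-degenerate or ephemeral unless it is exceptional and $F$ takes it to a critical point of $k$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
Let $g$ be a mild extension. By Proposition~\ref{prop:ST}, $g$ is a Morse function on each fiber of $\pi$. Its level sets are connected, so it has a unique local maximum $\sigma_+(\beta)$ and a unique local minimum $\sigma_-(\beta)$ \cite[Lemma 7.2]{ST1}. Since $\pi$ is proper and open and these extrema are unique, $\sigma_+$ and $\sigma_-$ are continuous.

Let $q\in S\cap\sigma_+$. Then $q$ is critical modulo $\Phi$ and has purely elliptic type. In an adapted chart at $q$ we have $\del_\xi G<0$, because $q$ is a maximum. So every orbit with $P=0$ in this chart is a local maximum, and hence lies on $\sigma_+$. Thus $S\cap\sigma_+$ is open in $S$, and likewise $S\cap\sigma_-$. Therefore $\sigma$ is a polar pair with the same partition as $g$. The points of $S_0$ are critical modulo $\Phi$ and have $N\geq2$, so they are ephemeral by Proposition~\ref{prop:ST}.

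Conversely, let $\sigma$ be a polar pair. Make it regular by Lemma~\ref{lem:regular}, and choose a frame. By Proposition~\ref{prop:fit} and Lemma~\ref{lem:flat}, some smooth invariant function on $M$ fits the frame. Under the hypotheses of (2), use Proposition~\ref{prop:join} instead. In both cases Lemma~\ref{lem:mild} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is a mild extension, then there is a regular polar pair $\sigma$, by Theorem~\ref{thm:polar} and Lemma~\ref{lem:regular}. The set $X\ssm(S_-\cup S_0)$ is a neighborhood of $\sigma_+$. By Lemma~\ref{lem:triv} it contains a section disjoint from $\sigma_+$, and this section misses $S$.

Conversely, a continuous section that misses the closed set $S$ can be approximated by a smooth one that misses $S$. Lemma~\ref{lem:triv} gives a second such section disjoint from the first. The two form a polar pair with $S_0=S$, and Theorem~\ref{thm:polar} applies.
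\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semitoric}]
Part (1) follows from Theorem~\ref{thm:polar}, because non-degenerate ephemeral points have degree two.

For part (2), let $g$ be semitoric. By \cite[Theorem 1.13]{ST2}, $g$ is mild and the genus is zero. So $g$ determines a polar pair, and each point of $S_0$ has a focus-focus block and degree two. If its monomial were $z_0^2$, every invariant quadratic form would be a sum of forms in the individual variables $z_j$, which rules out a focus-focus block. So the monomial is $z_0z_1$. Each short point has purely elliptic type, so it has an adapted chart, and this chart contains no ephemeral points. Hence $S_0$ is closed in $M/T$.

Conversely, given a polar pair as in (2), take the extension constructed in Proposition~\ref{prop:join}. It has no saddles because the genus is zero. By Lemma~\ref{lem:mild}, the points of $S_0$ have one focus-focus block and otherwise elliptic blocks. All other points have purely elliptic type.
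\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
The condition is necessary by Theorem~\ref{thm:semitoric}(2), since there $S_0$ is a union of nodal components.

Conversely, let $S_+$ and $S_-$ be the unions of the two families, and let $S_0$ be the union of the nodal components. By \ref{M1}, the components of $S$ form a locally finite family in $M/T$. So these three sets are open and closed in $S$, and $S_0$ is closed in $M/T$.

The set $S_\pm$ is a continuous section over the closed polyhedral set $A_\pm=\pi(S_\pm)$. Over $A_+$, the complement of $S_+$ is a bundle of planes. So the restriction of $S_-$ to $A_+\cap A_-$ extends to a section over $A_+$ that is disjoint from $S_+$. Do the same over $A_-$. In a trivialization, we obtain a map from $A_+\cup A_-$ to the configuration space of two points on $S^2$. That space is simply connected and $\dim B\leq2$, so the map extends to $B$. This gives disjoint sections $\sigma_\pm\supset S_\pm$.

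By \ref{M1}, $S_0$ is closed and is locally a smooth submanifold of dimension $n-2$ in $X$, which has dimension $n+1$. Sections have dimension $n-1$, and $(n-1)+(n-2)<n+1$ for $n\leq3$. Moreover, $\sigma_\pm$ already misses $S_0$ near $A_\pm$. By transversality, a small perturbation of $\sigma_\pm$ away from $A_\pm$ misses $S_0$. The result is a polar pair to which Theorem~\ref{thm:semitoric}(2) applies.
\end{proof}

\section{Sections that miss the skeleton}\label{sec:sections}

In this section we verify condition (2) of Theorem~\ref{thm:main} in two situations. This proves the first half of Theorem~\ref{thm:when}. General position is not enough in dimension six, because finite stabilizers can make $S$ two-dimensional, and a generic section may then meet it.

\begin{Proposition}
If $\dim M\leq6$, then $\pi$ has a section that misses $S$.
\end{Proposition}

\begin{proof}
Give $X$ a smooth structure as in Proposition~\ref{prop:smooth}, and cover $S$ by a locally finite family of boxes. Let $D$ be the set of orbits in these boxes at which $g_0$ is critical modulo $\Phi$. Then $D$ contains $S$ and meets each box in $\{w=0\}$. Patch the product connections of the boxes with an arbitrary connection supported away from $S$. This gives a connection for which $D$ is horizontal near $S$. Let $F$ be the trivialization defined by parallel transport along segments to $\beta_0$.

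Let $E$ be the frontier of $S$ in $D$. We claim that
$$F(S)\subset F(E)\cup F(S\cap\pi^{-1}(\beta_0)).$$
Given $q\in S$, let $c\colon[0,1]\to X$ be the horizontal lift of the segment from $\beta_0$ to $\pi(q)$ with $c(1)=q$. Let $t_0$ be the least number with $c([t_0,1])\subset S$. Then $F(q)=F(c(t_0))$. If $t_0=0$, then $c(t_0)$ lies over $\beta_0$. Otherwise $c(t)\in D$ for all $t$ near $t_0$, while $c(t)\notin S$ for some $t$ arbitrarily close to $t_0$; so $c(t_0)\in E$. This proves the claim.

By \ref{M1}, in each box $S$ is the part of $\{w=0\}$ lying over a finite union of polyhedral cones. So $E$ lies in countably many smooth submanifolds of dimension $n-2\leq1$. Hence $F(S)$ has measure zero in $\Sigma$. For any $y\notin F(S)$, the section $F^{-1}(y)$ misses $S$.
\end{proof}

\begin{Proposition}
If $M$ is compact and has a $T$-invariant complex structure compatible with $\omega$, then $\pi$ has a section that misses $S$.
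\end{Proposition}

\begin{proof}
The action extends to a holomorphic action of the complex torus $T_\C$. By Sjamaar's holomorphic slice theorem \cite{Sj1}, each point over $S$ has a connected $T_\C$-invariant neighborhood $U$ that is equivariantly biholomorphic to an open subset of $T_\C\times_{H_\C}\C^{h+1}$. The monomial $P$ defines a non-constant $T_\C$-invariant holomorphic function on $U$. Where $P\neq0$, its differential is a non-zero invariant linear form on the slice, so the point is not exceptional. Consequently, a $T_\C$-orbit whose closure contains an exceptional point of $U$ lies in $U\cap\{P=0\}$. Countably many such sets $U$ cover the preimage of $S$. So the $T_\C$-orbits whose closures meet that preimage fill a set of measure zero.

Each vertex $v$ of $\Delta$ is the unique minimum on $\Delta$ of some linear function. The gradient flow of the corresponding component of $\Phi$ lies in $T_\C$, and it carries almost every point down to $\Phi^{-1}(v)$. Hence there is a $T_\C$-orbit whose closure $\mathcal C$ misses the preimage of $S$ and meets $\Phi^{-1}(v)$ for every vertex $v$. By \cite[Theorem 2]{At}, $\Phi(\mathcal C)$ is convex, and $\Phi$ induces a homeomorphism $\mathcal C/T\to\Phi(\mathcal C)$. So $\Phi(\mathcal C)=\Delta$, and the inverse of this homeomorphism restricts to the required section.
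\end{proof}

\section{A family of examples}\label{sec:examples}

In this section we complete the proof of Theorem~\ref{thm:when}, using spaces constructed by Karshon and Tolman. For a space with no short points, the {\bf painting} is the restriction to $S$ of a topological trivialization $F\colon X\to\Sigma$. Its homotopy class is well defined up to homeomorphisms of $\Sigma$ \cite[Proposition 1.2]{KT3}.

By \cite[Theorem 1 and Example 1.12]{KT3}, there are compact eight-dimensional complexity one spaces of genus zero, with no short points, whose skeleton is homotopy equivalent to $S^2$ and whose painting $S\to S^2$ has any prescribed degree.

\begin{Proposition}
Let $M$ be one of these spaces, with painting of non-zero degree. Then for every $m\geq0$, the complexity one $(T\times(S^1)^m)$-space $M\times(\CP^1)^m$ has no mild extension.
\end{Proposition}

\begin{proof}
Suppose that $\tau\colon\Delta\to X$ is a section that misses $S$. Then $F(q)\neq F(\tau(\pi(q)))$ for all $q\in S$. So the painting is homotopic to the composition of $F\circ\tau\circ\pi$ with the antipodal map. This composition factors through the contractible set $\Delta$, which contradicts the assumption on the degree.

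The orbit space of $M\times(\CP^1)^m$ is the product of $X$ with a cube, and its skeleton is the product of $S$ with that cube. A section missing this skeleton would restrict to a section $\tau$ as above. The result now follows from Theorem~\ref{thm:main}.
\end{proof}

By Theorem~\ref{thm:all}, these spaces do have extensions with connected fibers. Each such extension must have a tall singular point that is neither non-degenerate nor ephemeral.

Finally, a familiar space separates mild extensions from semitoric ones.

\begin{Example}
Let $M$ be a generic coadjoint orbit of $SU(3)$, with the effective action of the maximal torus of $PSU(3)$. Then $\Delta$ is a hexagon and $Z=\del\Delta$. The skeleton has three components, which $\pi$ maps onto the three open diagonals joining opposite vertices. None of them is closed in $M/T$, and any two of the diagonals meet. By Corollary~\ref{cor:six}, $M$ has no semitoric extension. By Theorem~\ref{thm:when}, it has a mild one.
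\end{Example}

\begin{thebibliography}{LMTW}

\bibitem[At]{At} M. F. Atiyah, {\bf Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982), 1--15.

\bibitem[Br]{Br} M. Brown, {\bf Locally flat imbeddings of topological manifolds}, Ann. of Math. 75 (1962), 331--341.

\bibitem[DM]{DM} J.-P. Dufour and P. Molino, {\bf Compactification d'actions de $\R^n$ et variables action-angle avec singularit\'es}, in Symplectic geometry, groupoids, and integrable systems (Berkeley, 1989), Springer, New York, 1991.

\bibitem[EE]{EE} C. J. Earle and J. Eells, {\bf A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969), 19--43.

\bibitem[El]{El} L. H. Eliasson, {\bf Normal forms for Hamiltonian systems with Poisson commuting integrals: elliptic case}, Comment. Math. Helv. 65 (1990), 4--35.

\bibitem[Ha]{Ha} A. Hatcher, {\bf Algebraic Topology}, Cambridge University Press, 2002.

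\bibitem[HP]{HP} S. Hohloch and J. Palmer, {\bf Extending compact Hamiltonian $S^1$-spaces to integrable systems with mild degeneracies in dimension four}, arXiv:2105.00523.

\bibitem[HSS]{HSS} S. Hohloch, S. Sabatini and D. Sepe, {\bf From compact semi-toric systems to Hamiltonian $S^1$-spaces}, Discrete Contin. Dyn. Syst. 35 (2015), 247--281.

\bibitem[HSSS]{HSSS} S. Hohloch, S. Sabatini, D. Sepe and M. Symington, {\bf From Hamiltonian $S^1$-spaces to compact semi-toric systems}, cited as in preparation in \cite{ST2}.

\bibitem[K]{K} Y. Karshon, {\bf Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. 141 (1999), no. 672.

\bibitem[KT1]{KT1} Y. Karshon and S. Tolman, {\bf Centered complexity one Hamiltonian torus actions}, Trans. Amer. Math. Soc. 353 (2001), 4831--4861.

\bibitem[KT2]{KT2} Y. Karshon and S. Tolman, {\bf Complete invariants for Hamiltonian torus actions with two dimensional quotients}, J. Symplectic Geom. 2 (2003), 25--82.

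\bibitem[KT3]{KT3} Y. Karshon and S. Tolman, {\bf Classification of Hamiltonian torus actions with two-dimensional quotients}, Geom. Topol. 18 (2014), 669--716; arXiv:1109.6873.

\bibitem[KS]{KS} K. Kodaira and D. C. Spencer, {\bf On deformations of complex analytic structures, I, II}, Ann. of Math. 67 (1958), 328--466.

\bibitem[LMTW]{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, {\bf Non-abelian convexity by symplectic cuts}, Topology 37 (1998), 245--259.

\bibitem[L1]{L1} Y. Liu, {\bf Tall complexity one spaces with $k$-colorable skeleton}, arXiv:2607.00441.

\bibitem[L2]{L2} Y. Liu, {\bf Skeletons and toric extensions of maximally short complexity one spaces}, arXiv:2607.28837.

\bibitem[LPT]{LPT} Y. Liu, J. Palmer and S. Tolman, {\bf Extending complexity one spaces to symplectic toric manifolds}, cited in \cite{L1,L2}.

\bibitem[MZ]{MZ} E. Miranda and N. T. Zung, {\bf Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems}, Ann. Sci. \'Ecole Norm. Sup. (4) 37 (2004), 819--839.

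\bibitem[Po]{Po} V. Po\'enaru, {\bf Singularit\'es $C^\infty$ en pr\'esence de sym\'etrie}, Lecture Notes in Math. 510, Springer, Berlin, 1976.

\bibitem[Sch]{Sch} G. Schwarz, {\bf Smooth functions invariant under the action of a compact Lie group}, Topology 14 (1975), 63--68.

\bibitem[ST1]{ST1} D. Sepe and S. Tolman, {\bf Connectedness of fibers beyond semitoric systems I: the non-degenerate case}, arXiv:2402.05814.

\bibitem[ST2]{ST2} D. Sepe and S. Tolman, {\bf Connectedness of fibers beyond semitoric systems II: ephemeral singular points}, arXiv preprint, October 2025.

\bibitem[Sj1]{Sj1} R. Sjamaar, {\bf Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. 141 (1995), 87--129.

\bibitem[Sj2]{Sj2} R. Sjamaar, {\bf Convexity properties of the moment mapping re-examined}, Adv. Math. 138 (1998), 46--91.

\bibitem[VN]{VN} S. V\~u Ngoc, {\bf Moment polytopes for symplectic manifolds with monodromy}, Adv. Math. 208 (2007), 909--934.

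\bibitem[Wa]{Wa} C. Wacheux, {\bf Syst\`emes int\'egrables semi-toriques et polytopes moment}, Ph.D. thesis, Universit\'e de Rennes 1, 2013.

\end{thebibliography}
\end{document}
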